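# Path-dependent Martingale Problems without Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrasso and Russo proved that the weak solutions of a path-dependent SDE with jumps form a path-dependent canonical class when there is exactly one solution for each starting time and path. We show that existence alone is enough. One can select a solution for every starting time and path so that the family is universally measurable and stable under conditioning at all finite stopping times of the right-continuous filtration. No continuity, growth or compactness assumption is made. Universal measurability cannot be replaced by Borel measurability, even for a scalar equation with bounded drift and no noise. The class is unique if and only if the equation is well-posed, and it is then progressive.

**MSC 2020 Classification.** 60H10; 60J25; 60G44; 28B20; 03E15.

## 1. Introduction

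The purpose of this paper is to construct path-dependent canonical classes for stochastic equations that are not well-posed. Barrasso and Russo [BR] introduced these classes as the counterpart of Markov families for dynamics depending on the whole past. Such a class assigns to each time $s$ and path $\eta$ a law $\mathbb P^{s,\eta}$ which follows $\eta$ up to time $s$. Conditioning this law on the past $\omega$ at a later time $t$ must give back $\mathbb P^{t,\omega}$. By Theorem 6.7 of [BR], the weak solutions of a path-dependent SDE with jumps form such a class if there is exactly one for each $(s,\eta)$. We remove the uniqueness assumption and add no other.

Consistent selections for ill-posed problems go back to Krylov [Kr]; see also [SV, Chapter 12] and [EK, Section 4.5]. His method has been extended to abstract systems [CK], constrained martingale problems [CoK], Lévy-type operators [Ku] and control problems with measurable coefficients [Cr]. These works optimize successively over sets of solutions, and rely on compactness for the optima to be attained. Without compactness, measurable selection gives the dynamic programming principle [ET], but not a family consistent at all times. To our knowledge, no selection theorem was available under mere existence.

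Our main result, Theorem 3.5, treats martingale problems on the Skorokhod space over a Polish space. If a solution exists for every $(s,\eta)$, then a universally measurable canonical class of solutions exists. The assumption is obviously necessary. The Borel measurability required in [BR] has to be relaxed, as Proposition 6.2 shows. The selected laws may depend on the past even when the coefficients do not, and we make no claim about selections depending only on the current state.

The proof has three steps.

1. Every solution has finite expected cost for some functional with compact sublevel sets, described by what we call a *gauge*. For a fixed gauge, Krylov's method gives a consistent family on part of the path space. The difficulty is that there are uncountably many gauges, and the one in use must be recognized from the past without knowing when the process started.
2. We attach countably many gauges to each rational time and past. A Baire category argument gives, from every starting point, a solution whose paths are compatible with these gauges immediately after the start.
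3. This property lets us read a starting time from the path. A priority rule then determines the gauge.

Besides Krylov's minimization, we borrow the Lusin–Sierpiński decomposition of analytic sets. The priority rule is related to the idea of Hardin and Taylor [HT] of following the first hypothesis compatible with the observed past. Only the usual axioms of set theory are used.

Section 2 collects measure-theoretic tools. Section 3 introduces the martingale problem and states Theorem 3.5. Section 4 carries out the first step and Section 5 the other two. Proposition 5.6 shows that uniqueness of the class characterizes well-posedness. Section 6 contains the application to SDEs, Theorem 6.1, and the counterexample. The proofs of three auxiliary lemmas are in the Appendix.

## 2. Preliminaries

We set $\mathbb N=\{1,2,\dots\}$. The letters $\alpha,\delta,\lambda$ denote countable ordinals, and $\lambda$ is always a nonzero limit ordinal. We write $Q[Z]$ for the integral of $Z$ under $Q$. For a Polish space $S$, $\mathcal P(S)$ is the Polish space of probabilities with the weak topology, and $\mathcal K(S)$ is the Polish space of compact subsets with the Vietoris topology.

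A set or map is **universally measurable** (u.m.) if it is measurable for the completion of every Borel probability. This property is preserved by composition and by integration against u.m. transition probabilities [BS, Section 7.7].

A **refinement** of a Polish topology is a finer Polish topology with the same Borel sets. We use the following facts from [Ke], in which $S,S'$ are Polish.

- **(D1)** Countably many Borel maps into Polish spaces become continuous under a suitable refinement. Countably many refinements generate a refinement. Refining does not change the Borel sets of $\mathcal P(S)$ (13.3, 13.11, 17.24).
- **(D2)** A Borel subset of $S\times S'$ with compact sections in $S'$ has a Borel projection on $S$. A map with Borel graph is Borel (28.8, 14.12).
- **(D3)** The projection on $S$ of a Borel subset of $S\times S'$ is u.m., and there is a u.m. selection of the sections over this projection (18.1, 21.10).

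The next lemma is a form of the Lusin–Sierpiński decomposition. It is proved in the Appendix.

**Lemma 2.1.** *Let $\Gamma\subset S\times S'$ be Borel, with nonempty sections $\Gamma_x$. There are maps $s_i:S\to S'$, $i\in\mathbb N$, and an increasing family $(H_\delta)_{\delta<\omega_1}$ of Borel subsets of $S$ such that:*

1. *$\{s_i(x):i\in\mathbb N\}$ is a dense subset of $\Gamma_x$ for every $x$;*
2. *each $s_i$ is Borel on each $H_\delta$;*
3. *every probability on $S$ is carried by some $H_\delta$.*

*In particular, the maps $s_i$ are u.m.*

## 3. Path-dependent martingale problems

### 3.1 Solutions and canonical classes

**Notation 3.1.** Let $E$ be Polish, $\Omega=\mathbb D(\mathbb R_+,E)$, and let $X$ be the canonical process. We set $\mathcal F^o_t=\sigma(X_r:r\le t)$ and $\mathcal F_t=\bigcap_{u>t}\mathcal F^o_u$. Stopping times refer to $\mathbb F=(\mathcal F_t)$, and progressive measurability to $(\mathcal F^o_t)$. The path $\omega$ stopped at $t$ is $\omega^t$. A function of $(t,\omega)$ is **non-anticipative** if it depends only on $(t,\omega^t)$.

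**Hypothesis 3.2.** We are given a countable set $\mathcal D\subset C_b(E)$ separating the probabilities on $E$, and a progressive process $\kappa$ with values in $[0,\infty]$. For each $f\in\mathcal D$, we are given a real progressive process $Af$ with $|Af|\le c_f\kappa$ for some constant $c_f>0$.

This hypothesis is in force in Sections 3 to 5. We put $K_{u,v}=\int_u^v\kappa_r\,dr$, with value $0$ if $v\le u$. Whenever $s\le t$ and $K_{s,t}<\infty$, we put
$$M^f_{s,t}=f(X_t)-f(X_s)-\int_s^tA_rf\,dr.$$

**Definition 3.3.** The set $MP(s,\eta)$ of **solutions starting from $(s,\eta)$** consists of the $P\in\mathcal P(\Omega)$ such that:

1. $P(X^s=\eta^s)=1$;
2. $K_{s,t}<\infty$ for all $t$, $P$-a.s.;
3. each $(M^f_{s,t})_{t\ge s}$ is a local martingale for the $P$-completion of $\mathbb F$.

The problem is **well-posed** if every $MP(s,\eta)$ is a singleton.

**Definition 3.4.** A **kernel** $Q^\bullet$ is a u.m. non-anticipative map $(t,\omega)\mapsto Q^{t,\omega}\in\mathcal P(\Omega)$. A pair $(P,Q^\bullet)$ verifies $(M_s)$ if
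$$P[Z1_B]=P\big[1_B\,Q^{\tau,X}[Z]\big]\tag{$M_s$}$$
for all finite stopping times $\tau\ge s$, all $B\in\mathcal F_\tau$ and all bounded Borel $Z$. The identity then extends to bounded u.m. $Z$.

A **u.m. canonical class of solutions** is a kernel $\mathbb P^\bullet$ such that, for every $(s,\eta)$, $\mathbb P^{s,\eta}\in MP(s,\eta)$ and $(\mathbb P^{s,\eta},\mathbb P^\bullet)$ verifies $(M_s)$.

A Borel non-anticipative map is progressive. Hence such a class, if Borel, is a progressive path-dependent canonical class in the sense of [BR, Definition 3.4]. It also verifies [BR, Hypothesis 3.5], which is $(M_s)$ for deterministic times.

**Theorem 3.5.** *If $MP(s,\eta)\ne\emptyset$ for all $(s,\eta)\in\mathbb R_+\times\Omega$, then there is a u.m. canonical class of solutions.*

The proof is completed in Section 5.3.

### 3.2 Conditioning and concatenation

For $p\ge0$ and $b>0$, let $\rho_{p,b}=\inf\{t\ge p:K_{p,t}>b\}$. Since $K_{p,\cdot}$ is left-continuous,
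$$\{\rho_{p,b}<t\}=\{K_{p,t}>b\},\qquad K_{p,t\wedge\rho_{p,b}}\le b.$$
Let $\chi$ be the countable family of processes
$$Y^{f,p,n}_t=M^f_{p,(t\vee p)\wedge\rho_{p,n}},\qquad f\in\mathcal D,\ p\in\mathbb Q_+,\ n\in\mathbb N.$$
They are defined on all of $\Omega$, bounded, cadlag and $(\mathcal F^o_t)$-adapted. For $u\in\mathbb Q_+$, fix a countable algebra $\mathcal A_u$ generating $\mathcal F^o_u$. The next two lemmas are of a standard kind and are proved in the Appendix.

**Lemma 3.6.** *Let $P$ verify items 1 and 2 of Definition 3.3. Then $P\in MP(s,\eta)$ if and only if*
$$P[(Y_v-Y_u)1_B]=0\quad\text{for all }Y\in\chi,\text{ rationals }s<u<v,\ B\in\mathcal A_u.\tag{3.1}$$
*In that case every $Y\in\chi$ is a $(P,\mathbb F)$-martingale on $[s,\infty[$. In particular, $\{(s,\eta,P):P\in MP(s,\eta)\}$ is Borel.*

**Lemma 3.7.** *Let $P\in MP(s,\eta)$ and let $\tau\ge s$ be a finite stopping time.*

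1. *A regular conditional probability $(Q_\omega)$ of $P$ given $\mathcal F_\tau$ verifies $Q_\omega\in MP(\tau(\omega),\omega)$ a.s.*
2. *If $\omega\mapsto Q_\omega$ is u.m. and $Q_\omega\in MP(\tau(\omega),\omega)$ a.s., then $\int Q_\omega P(d\omega)\in MP(s,\eta)$.*
3. *If $B\in\mathcal F_s$ and $P(B)>0$, then $P(\cdot\,|B)\in MP(s,\eta)$.*

We write $R\otimes_TQ^\bullet=\int Q^{T,\omega}R(d\omega)$, and $R\otimes_\infty Q^\bullet=R$.

**Lemma 3.8.** *Let $s<T\le\infty$, let $(R,R^\bullet)$ verify $(M_s)$, and let $Q^\bullet$ be a kernel with $Q^{t,\omega}\in MP(t,\omega)$ for all $(t,\omega)$. Suppose that:*

1. *for $R$-almost all $\omega$, $Q^{t,\omega}=R^{t,\omega}\otimes_TQ^\bullet$ for all $t\in[s,T[$;*
2. *if $T<\infty$, then $(Q^{T,\omega},Q^\bullet)$ verifies $(M_T)$ for every $\omega$.*

*Then $(R\otimes_TQ^\bullet,Q^\bullet)$ verifies $(M_s)$.*

*Proof.* The case $T=\infty$ is immediate. Otherwise, put $P=R\otimes_TQ^\bullet$ and $h(\omega)=Q^{T,\omega}[Z]$. The laws of $X^T$ under $P$ and $R$ coincide. The event $B'=B\cap\{\tau<T\}$ belongs to $\mathcal F_\tau\cap\mathcal F^o_T$, so
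$$P[Z1_{B'}]=R[h1_{B'}]=R\big[1_{B'}R^{\tau,X}[h]\big]=R\big[1_{B'}Q^{\tau,X}[Z]\big]=P\big[1_{B'}Q^{\tau,X}[Z]\big].$$
The last equality holds because the integrand is a u.m. function of $X^T$. For $B\cap\{\tau\ge T\}\in\mathcal F_{\tau\vee T}$, apply item 2 at the time $\tau\vee T$ and integrate under $R$. ∎

### 3.3 A refined topology

For $j\in\mathbb N$, let $b_j=\inf\{p\in[0,j]:K_{p,j}<\infty\}$. By (D1), we fix a refinement $\mathcal T_0$ of the Skorokhod topology making continuous all the maps
$$X_q,\qquad K_{p,q},\qquad Y_q,\qquad 1_B,\qquad b_j,\qquad K_{b_j,j},$$
where $p,q\in\mathbb Q_+$, $Y\in\chi$, $B\in\mathcal A_q$ and $j\in\mathbb N$. Unless another topology is specified, $\Omega$ now carries $\mathcal T_0$.

**Lemma 3.9.** *For every refinement $\mathcal T$ of $\mathcal T_0$, $MP(t,\eta)$ is a $G_\delta$ subset of $\mathcal P(\Omega,\mathcal T)$.*

*Proof.* The conditions (3.1) are closed. For rational $q<t$, the set $\{X_q=\eta(q)\}$ is closed. If $d_E$ is a metric on $E$, right-continuity gives
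$$\{X_t=\eta(t)\}=\bigcap_k\ \bigcup_{q\in\mathbb Q\cap]t,t+1/k[}\{d_E(X_q,\eta(t))<1/k\}.$$
For $j>t$ we have
$$\{K_{t,j}<\infty\}=\{b_j<t\}\cup\{b_j=t,\ K_{b_j,j}<\infty\}.$$
Items 1 and 2 of Definition 3.3 therefore say that $P(G)=1$ for a certain $G_\delta$ set $G$. This is a $G_\delta$ condition on $P$. ∎

## 4. Selection under a gauge

**Definition 4.1.** A **gauge** is a point $c=(a,m,C)$ of the Polish space $\mathcal C=\mathbb R_+\times\mathbb N^{\mathbb N}\times\mathcal K(\Omega)^{\mathbb N}$. We call $a$ its **origin**. Let $F_k^c$ be the set of $\omega\in C_k$ such that
$$K_{u,v}(\omega)\le1/k\quad\text{whenever }a\le u\le v\le k,\ v-u\le1/m_k.$$
Define
$$L_c=\sum_k2^k1_{\Omega\setminus F^c_k},\qquad V_c(t,\omega)=\inf_{P\in MP(t,\omega)}P[L_c]\quad(t\ge a),$$
and $V_c(t,\omega)=\infty$ for $t<a$.

By monotone convergence, it suffices to check the condition on $K_{u,v}$ for rational $u,v$. Thus $F^c_k$ is compact, $L_c$ is lower semicontinuous, and $(c,\omega)\mapsto L_c(\omega)$ is Borel.

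Let $P\in MP(a,\eta)$, and let $C_k$ be compact sets with $P(C_k)\ge1-4^{-k}$. Since $K_{a,\cdot}$ is a.s. continuous, we can choose $m$ with $P(F^c_k)\ge1-2\cdot4^{-k}$ for all $k$. Then
$$P[L_c]\le2.\tag{4.1}$$

**Lemma 4.2.** *Let $c$ have origin $a$, let $t_n\ge t\ge a$ with $t_n\to t$, and let $P_n\in MP(t_n,\eta)$ verify $P_n[L_c]\le b<\infty$. Then a subsequence converges to some $P\in MP(t,\eta)$ with $P[L_c]\le b$.*

*Proof.* We have $P_n(\Omega\setminus F^c_k)\le b2^{-k}$, so we may assume $P_n\to P$. Lower semicontinuity gives $P[L_c]\le b$. Hence $P$-almost every path belongs to $F^c_k$ for all large $k$, which gives item 2 of Definition 3.3. The identities (3.1) pass to the limit. So do the identities $X_q=\eta(q)$ for rational $q<t$.

It remains to prove that $X_t=\eta(t)$ a.s. Fix $f\in\mathcal D$, an integer $k\ge t+1$ and a rational $u\in]t,t+1/m_k]$. For large $n$ we have $t_n<u$. Stopped at $\rho=\rho_{t_n,1/k}$, the process $M^f_{t_n,\cdot}$ is a bounded $P_n$-martingale. Moreover $\rho\ge u$ on $F^c_k$. Therefore
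$$\big|P_n[f(X_u)]-f(\eta(t_n))\big|\le c_f/k+2\|f\|_\infty b2^{-k}.$$
Let successively $n\to\infty$, $u\downarrow t$ and $k\to\infty$. We obtain $P[f(X_t)]=f(\eta(t))$ for all $f\in\mathcal D$, which concludes the proof. ∎

In particular, for $t\ge a$, the sets $\{P\in MP(t,\eta):P[L_c]\le b\}$ are compact, and
$$V_c(t,\eta)\le\liminf_{q\downarrow t,\ q\in\mathbb Q}V_c(q,\eta).\tag{4.2}$$

The next proposition is Krylov's argument, started with the functional $L_c$. We take $\varphi=0$ everywhere except in Proposition 5.6.

**Proposition 4.3.** *The function $(c,t,\omega)\mapsto V_c(t,\omega)$ is Borel. Given a bounded continuous $\varphi\ge0$, there are kernels $R_c^\bullet$, jointly Borel in $(c,t,\omega)$, with the following property. If $V_c(s,\eta)<\infty$, then $R_c^{s,\eta}$ minimizes $P[L_c+\varphi]$ over $MP(s,\eta)$, and $(R_c^{s,\eta},R_c^\bullet)$ verifies $(M_s)$.*

*Proof.* For finite $b$, the set $\{V\le b\}$ is the projection of a Borel set with compact sections. So $V$ is Borel by (D2).

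Let $\varphi_0=L_c+\varphi$, and let $(\varphi_j)_{j\ge1}$ be bounded continuous functions separating the probabilities on $\Omega$. On $\{V<\infty\}$, set $\Gamma_{-1}(t,\omega)=MP(t,\omega)$. Let $\Gamma_j(t,\omega)$ be the set of minimizers of $P[\varphi_j]$ in $\Gamma_{j-1}(t,\omega)$.

For $j\ge0$ these sets are nonempty and compact, by Lemma 4.2. By induction and (D2), the minimal values and the graphs of the $\Gamma_j$ are Borel in $(c,t,\omega)$. The intersection of the $\Gamma_j(t,\omega)$ is a single point $R_c^{t,\omega}$, which is therefore a Borel function of $(c,t,\omega)$. Where $V_c(t,\omega)=\infty$, let $R_c^{t,\omega}$ be the Dirac mass at $\omega^t$.

Let $P=R_c^{s,\eta}$, let $\tau\ge s$ be a finite stopping time, and let $(Q_\omega)$ be a regular conditional probability of $P$ given $\mathcal F_\tau$. By Lemma 3.7, $V_c(\tau(\omega),\omega)\le Q_\omega[L_c]<\infty$ a.s. With $R_\omega=R_c^{\tau(\omega),\omega}$, the same lemma gives $P'=\int R_\omega P(d\omega)\in MP(s,\eta)$.

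Suppose that $P'\in\Gamma_{j-1}(s,\eta)$ and $Q_\omega\in\Gamma_{j-1}(\tau(\omega),\omega)$ a.s., as is the case for $j=0$. Then $R_\omega[\varphi_j]\le Q_\omega[\varphi_j]$ a.s., so $P'[\varphi_j]\le P[\varphi_j]<\infty$. The minimality of $P$ forces equality in both inequalities. Thus the supposition also holds with $\Gamma_j$. By induction, $Q_\omega=R_\omega$ a.s. ∎

**Definition 4.4.** A gauge $c$ of origin $a$ is **alive at $(t,\omega)$** if $t\ge a$ and $\sup_{r\in[a,t]}V_c(r,\omega)<\infty$.

This property is non-anticipative. If it holds at $(t,\omega)$, it holds at $(r,\omega)$ for all $r\in[a,t]$. By (4.2), the supremum may be restricted to $t$ and the rationals of $[a,t]$. Hence the property is Borel in $(c,t,\omega)$.

**Lemma 4.5.** *Let $c=(a,m,C)$ be alive at $(s,\eta)$, and let $P\in MP(s,\eta)$ verify $P[L_c]<\infty$. For $P$-almost all $\omega$, we have $\omega\in\bigcup_kC_k$, and $c$ is alive at $(t,\omega)$ for all $t\ge s$.*

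*Proof.* The first assertion follows from $L_c<\infty$ a.s. By Lemma 3.7, $V_c(q,\cdot)\le P[L_c|\mathcal F_q]$ a.s. for every rational $q>s$. By Doob's inequality, the supremum of these variables is a.s. finite. Inequality (4.2) extends the bound to all real times after $s$. ∎

## 5. Construction of a canonical class

In this section all the sets $MP(s,\eta)$ are nonempty.

### 5.1 Gauges attached to rational times

We need a dense family of solutions at each rational time. We also need the events defined by the corresponding gauges to be open. Making these events open changes the meaning of density, so we iterate along the countable ordinals. We construct an increasing family $(\mathcal T_\alpha)_{\alpha<\omega_1}$ of refinements of $\mathcal T_0$, in which $\mathcal T_\lambda$ is generated by $\bigcup_{\alpha<\lambda}\mathcal T_\alpha$.

Suppose that $\mathcal T_\alpha$ is given. For $q\in\mathbb Q_+$, apply Lemma 2.1 with $S=\Omega$ and $S'=\mathcal P(\Omega,\mathcal T_\alpha)\times\mathcal C$ to the set
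$$\{(\omega,P,c):P\in MP(q,\omega),\ c\text{ has origin }q,\ P[L_c]<\infty\}.$$
By (4.1), every $P\in MP(q,\omega)$ occurs in it. Compose the resulting objects with $\omega\mapsto\omega^q$. We obtain maps $P_{\alpha,i}(q,\omega)$ and $c_{\alpha,i}(q,\omega)$, depending only on $\omega^q$, and sets $H_{\alpha,\delta}(q)\in\mathcal F^o_q$, increasing in $\delta$. They have the following properties.

- **(a)** The laws $P_{\alpha,i}(q,\omega)$, $i\in\mathbb N$, form a dense subset of $MP(q,\omega)$ in $\mathcal P(\Omega,\mathcal T_\alpha)$.
- **(b)** The gauge $c_{\alpha,i}(q,\omega)$ has origin $q$, and its functional $L$ is integrable under $P_{\alpha,i}(q,\omega)$. In particular, it is alive at $(q,\omega)$.
- **(c)** Both maps are Borel on each $H_{\alpha,\delta}(q)$. Every probability on $\Omega$ is carried by $H_{\alpha,\delta}(q)$ for some $\delta$.

Say that $\lambda$ is **sufficient for $(q,\omega)$** if
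$$\omega\in\bigcup_{\delta<\lambda}H_{\alpha,\delta}(r)\quad\text{for all }\alpha<\lambda\text{ and all }r\in\mathbb Q\cap[0,q].$$
This involves only the stages before $\lambda$. For rational $T>q$, define the Borel sets
$$U_{\alpha,\delta}(q)=\{\omega\in H_{\alpha,\delta}(q):\text{no }\lambda\le\alpha\text{ is sufficient for }(q,\omega)\},$$
$$O_{\alpha,\delta,i}(q,T)=\{\omega\in U_{\alpha,\delta}(q):c_{\alpha,i}(q,\omega)\text{ is alive at }(T,\omega)\}.$$
Both are known at stage $\alpha$, and $U_{\alpha,\delta}(q)\in\mathcal F_q^o$.

Once stage $\delta$ is complete, choose a refinement $\mathcal T_{\delta+1}$ of $\mathcal T_\delta$ in which the countably many sets $U_{\alpha,\delta}(q)$ and $O_{\alpha,\delta,i}(q,T)$ with $\alpha\le\delta$ are open. By (D1), this defines the whole family.

**Lemma 5.1.** *For every probability $\nu$ on $\Omega$, some $\lambda$ is sufficient for $(q,\omega)$ for all $q\in\mathbb Q_+$ and $\nu$-almost all $\omega$.*

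*Proof.* By (c), for each $\alpha$ there is $h(\alpha)<\omega_1$ such that $\nu(H_{\alpha,h(\alpha)}(r))=1$ for all rational $r$. Take a countable limit ordinal $\lambda$ such that $h(\alpha)<\lambda$ whenever $\alpha<\lambda$. ∎

Applying the lemma to Dirac masses, we may define $\ell_q(\omega)$ as the least ordinal sufficient for $(q,\omega)$. It is nondecreasing in $q$, and its level sets belong to $\mathcal F^o_q$. For real $t$, let $\ell_{t+}(\omega)=\min_{q>t}\ell_q(\omega)$. Since the ordinals are well ordered, the minimum is attained. Hence
$$\ell_q(\omega)=\ell_{t+}(\omega)\quad\text{for all rationals }q>t\text{ close enough to }t.\tag{5.1}$$
In particular, $\{\ell_{t+}=\lambda\}\in\mathcal F_t$.

**Definition 5.2.** The **gauges attached to $(q,\omega)$** are the $c_{\alpha,i}(q,\omega)$ with $\alpha<\ell_q(\omega)$ and $i\in\mathbb N$. They are well ordered lexicographically by $(\alpha,i)$. A rational $q\le t$ is **active at $(t,\omega)$** if one of them is alive at $(t,\omega)$. We set
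$$\zeta(t,\omega)=t\wedge\inf\{q:q\text{ is active at }(t,\omega)\}.$$

By (b), $q$ is always active at $(q,\omega)$. If $q$ is active at $(t,\omega)$, it is active at $(r,\omega)$ for all $r\in[q,t]$. It follows that $\zeta(t,\omega)$ is nondecreasing in $t$.

Outside a null set of any given probability on $\mathbb R_+\times\Omega$, only countably many ordinals occur in Definition 5.2, by Lemma 5.1. Each $c_{\alpha,i}(q,\cdot)$ is u.m. by (c). Therefore the set where $q$ is active, the first alive gauge attached to $(q,\omega)$, and $\zeta$ are all u.m.

### 5.2 A category argument

For $\alpha<\lambda$ and rationals $d<T$, let
$$U^\lambda_\alpha(q)=\bigcup_{\alpha\le\delta<\lambda}U_{\alpha,\delta}(q),\qquad O^\lambda(d,T)=\bigcup_{\alpha\le\delta<\lambda}\ \bigcup_{i\in\mathbb N}\ \bigcup_{q\le d}O_{\alpha,\delta,i}(q,T).$$
These sets are $\mathcal T_\lambda$-open. If $\omega\in O^\lambda(d,T)$, then some rational $q\le d$ is active at $(T,\omega)$.

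**Proposition 5.3.** *Suppose that some $P_0\in MP(t,\eta)$ verifies $P_0(\ell_{t+}=\lambda)>0$. Then there is $P\in MP(t,\eta)$ such that $P(O^\lambda(d,T))=1$ for all rationals $t<d<T$.*

*Proof.* We work in $\mathcal P(\Omega,\mathcal T_\lambda)$. Let $\mathcal S$ be the set of $P\in MP(t,\eta)$ such that
$$\limsup_{q\downarrow t,\ q\in\mathbb Q}P(U^\lambda_\alpha(q))=1\quad\text{for every }\alpha<\lambda.\tag{5.2}$$
By Lemma 3.9 and the openness of the $U^\lambda_\alpha(q)$, the set $\mathcal S$ is $G_\delta$, hence a Baire space.

If $\ell_q(\omega)=\lambda$, then $\omega\in U^\lambda_\alpha(q)$ for all $\alpha<\lambda$. By (5.1) and Lemma 3.7, $\mathcal S$ therefore contains $P_0(\cdot\,|\,\ell_{t+}=\lambda)$, so it is nonempty.

Fix rationals $t<d<T$ and $\varepsilon>0$. The set
$$\mathcal O=\{P\in\mathcal S:P(O^\lambda(d,T))>1-\varepsilon\}$$
is open in $\mathcal S$. By Baire's theorem, it suffices to show that it is dense.

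Let $P\in\mathcal S$, and fix a neighbourhood of $P$. The weak topology is generated by the sets $\{Q:Q(G)>r\}$ with $G$ open. Every $\mathcal T_\lambda$-open set is an increasing countable union of sets, each open in some $\mathcal T_\alpha$ with $\alpha<\lambda$. So the neighbourhood contains a set
$$\{Q:|Q[\psi_l]-P[\psi_l]|\le\varepsilon',\ l=1,\dots,n\},\tag{5.3}$$
where $\varepsilon'>0$ and the $\psi_l$ are bounded and $\mathcal T_\alpha$-continuous, for a single $\alpha<\lambda$.

By (5.2), choose a rational $q\in]t,d]$ with $P(U^\lambda_\alpha(q))>1-\varepsilon$. Let $(Q_\omega)$ be a regular conditional probability of $P$ given $\mathcal F_q$. For almost every $\omega\in U^\lambda_\alpha(q)$, Lemma 3.7 and (a) give a least index $i(\omega)$ such that
$$|P_{\alpha,i(\omega)}(q,\omega)[\psi_l]-Q_\omega[\psi_l]|<\varepsilon',\qquad l=1,\dots,n.$$
Set $Q'_\omega=P_{\alpha,i(\omega)}(q,\omega)$ for these $\omega$, and $Q'_\omega=Q_\omega$ otherwise. This map is measurable by (c).

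The law $P'=\int Q'_\omega P(d\omega)$ belongs to $MP(t,\eta)$ and to the set (5.3). It coincides with $P$ on $\mathcal F^o_q$, so it verifies (5.2) and belongs to $\mathcal S$.

For the $\omega$ where the replacement was made, the gauge $c_{\alpha,i(\omega)}(q,\omega)$ stays alive at all later times $Q'_\omega$-a.s., by (b) and Lemma 4.5. Thus $Q'_\omega(O^\lambda(d,T))=1$ for these $\omega$. It follows that $P'\in\mathcal O$. ∎

**Proposition 5.4.** *There is a u.m. non-anticipative map $c^*:\mathbb R_+\times\Omega\to\mathcal C$ with the following properties. The gauge $c^*(t,\eta)=(t,m,C)$ has origin $t$ and is alive at $(t,\eta)$, and*
$$\zeta(r,\omega)\le t\quad\text{for all }r\ge t\text{ and all }\omega\in\textstyle\bigcup_kC_k.\tag{5.4}$$

*Proof.* Let $S_\lambda$ be the set of
$$(t,\eta,m,C)\in\mathbb R_+\times\Omega\times\mathbb N^{\mathbb N}\times\mathcal K(\Omega,\mathcal T_\lambda)^{\mathbb N}$$
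such that $V_{(t,m,C)}(t,\eta)<\infty$ and $C_k\subset O^\lambda(d,T)$ for all $k$ and all rationals $t<d<T$. The inclusion of $\mathcal K(\Omega,\mathcal T_\lambda)$ in $\mathcal K(\Omega)$ is continuous. Inclusion in a given open set is an open condition on a compact set. Hence $S_\lambda$ is Borel. By (D3), its projection $A_\lambda$ on $(t,\eta)$ is u.m. and carries a u.m. selection.

Suppose that some solution from $(t,\eta)$ charges $\{\ell_{t+}=\lambda\}$. Then $(t,\eta)\in A_\lambda$, by Proposition 5.3, inner regularity in $(\Omega,\mathcal T_\lambda)$ and (4.1).

Fix a u.m. selection $\theta(t,\eta)\in MP(t,\eta)$, using (D3). Let $\mu$ be a probability on $\mathbb R_+\times\Omega$, and apply Lemma 5.1 to $\nu=\int\theta\,d\mu$. We get $\lambda_0$ such that, for $\mu$-almost all $(t,\eta)$, $\ell_{t+}\le\lambda_0$ holds $\theta(t,\eta)$-a.s. Consequently $\mu$ is carried by the countable union $\bigcup_{\lambda\le\lambda_0}A_\lambda$. Taking Dirac masses shows that the $A_\lambda$ cover $\mathbb R_+\times\Omega$.

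Define $c^*(t,\eta)$ by evaluating at $(t,\eta^t)$ the selection for the least $\lambda$ such that $(t,\eta^t)\in A_\lambda$. Each probability involves only countably many $\lambda$, up to a null set, so $c^*$ is u.m.

Finally, let $\omega\in\bigcup_kC_k$ and $r>t$. For rationals $t<d<r<T$, some $q\le d$ is active at $(T,\omega)$, hence at $(r,\omega)$. Letting $d\downarrow t$ gives (5.4). The case $r=t$ is trivial. ∎

### 5.3 The selection rule

Enumerate $\mathbb Q_+$ as $q_1,q_2,\dots$. To each $(t,\omega)$ we associate a type $n(t,\omega)$, a gauge $c(t,\omega)$ alive at $(t,\omega)$, and a deadline $T(t,\omega)>t$. Write $z=\zeta(t,\omega)$.

- If $\zeta(z,\omega)=z$ and $c^*(z,\omega)$ is alive at $(t,\omega)$, the type is $0$. The gauge is $c^*(z,\omega)$ and the deadline is $\infty$. This case always applies when $z=t$.
- Otherwise $z<t$, so some rational is active. The type is the least $n$ such that $q_n$ is active at $(t,\omega)$. The gauge is the first one attached to $(q_n,\omega)$ that is alive at $(t,\omega)$. The deadline is $\min\{q_j:j<n,\ q_j>t\}$, with $\min\emptyset=\infty$.

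These three maps are u.m. and non-anticipative.

**Lemma 5.5.** *Let $n,c,T$ be the type, gauge and deadline of $(s,\eta)$.*

1. *If $T<\infty$, then $n(T,\omega)<n$ for every $\omega$.*
2. *For $R_c^{s,\eta}$-almost all $\omega$, we have $c(t,\omega)=c$ and $T(t,\omega)=T$ for all $t\in[s,T[$.*

*Proof.* If $T<\infty$, then $T=q_j$ with $j<n$, and $q_j$ is active at $(q_j,\omega)$. This proves item 1.

For item 2, write $c=(a,m,C)$ and $z=\zeta(s,\eta)$. By Lemma 4.5, almost every $\omega$ verifies $\omega^s=\eta^s$, belongs to $\bigcup_kC_k$, and keeps $c$ alive at all times after $s$. Fix such an $\omega$ and $t\in[s,T[$. Put $z'=\zeta(t,\omega)$, so that $z'\ge z$.

If $n=0$, then $c=c^*(z,\eta)$, and (5.4) gives $z'=z$. So $(t,\omega)$ has type $0$ and gauge $c$.

Let $n\ge1$. We first show that $(t,\omega)$ is not of type $0$. Since $q_n$ is still active, $z'\le q_n\le s$.

- If $z'>z$, some rational $q\in[z,z'[$ is active at $(s,\omega)$, because $z<s$ is the infimum of such rationals. Then $q$ is active at $(z',\omega)$, and $\zeta(z',\omega)\le q<z'$. This excludes type $0$.
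- If $z'=z$, the two conditions for type $0$ at $(t,\omega)$ would imply the same conditions at $(s,\eta)$, contrary to $n\ge1$.

Now let $j<n$. If $q_j\le s$, then $q_j$ is inactive at $(s,\omega)$, hence at $(t,\omega)$. If $q_j>s$, then $q_j\ge T>t$. So the type of $(t,\omega)$ is $n$, and its deadline is $T$. The gauges attached to $(q_n,\omega)$ that precede $c$ are not alive at $(s,\omega)$, hence not at $(t,\omega)$. Thus $c(t,\omega)=c$. ∎

*Proof of Theorem 3.5.* Define, by induction on the type,
$$\mathbb P^{t,\omega}=R_{c(t,\omega)}^{t,\omega}\otimes_{T(t,\omega)}\mathbb P^\bullet.\tag{5.5}$$
By item 1 of Lemma 5.5, the right-hand side uses $\mathbb P^\bullet$ only at points of smaller type. By induction, $\mathbb P^\bullet$ is u.m. and non-anticipative on the points of each type, so it is a kernel. Lemma 3.7 gives $\mathbb P^{t,\omega}\in MP(t,\omega)$, again by induction.

We prove $(M_s)$ for $(\mathbb P^{s,\eta},\mathbb P^\bullet)$ by induction on the type of $(s,\eta)$. Let $c$ and $T$ be its gauge and deadline. By Proposition 4.3, $(R_c^{s,\eta},R_c^\bullet)$ verifies $(M_s)$. Apply Lemma 3.8 to this pair, with $Q^\bullet=\mathbb P^\bullet$. Its first assumption follows from (5.5) and item 2 of Lemma 5.5. Its second assumption is the induction hypothesis. ∎

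### 5.4 Uniqueness of the class

The following is the analogue, without compactness, of a classical property of Krylov's selections [SV, Section 12.2].

**Proposition 5.6.** *There is exactly one u.m. canonical class of solutions if and only if the martingale problem is well-posed. In that case the class is Borel.*

*Proof.* If the problem is well-posed, the class is unique. Its graph is Borel by Lemma 3.6, so it is Borel by (D2).

Conversely, let $\mathbb P^\bullet$ be the only class. Fix $P\in MP(s,\eta)$ and a bounded continuous $\varphi\ge0$. Choose a gauge $c$ of origin $s$ with $P[L_c]\le2$, and let $R_c^\bullet$ be given by Proposition 4.3 for this $\varphi$. Set
$$Q^{t,\omega}=\begin{cases}R_c^{t,\omega}&\text{if }c\text{ is alive at }(t,\omega),\\ \mathbb P^{t,\omega}&\text{if }t\ge s\text{ and }c\text{ is not alive at }(t,\omega),\\ \mathbb P^{t,\omega}\otimes_sQ^\bullet&\text{if }t<s.\end{cases}$$
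The first case persists a.s. at all later times, by Lemma 4.5. The second persists along every continuation of the path. So $(Q^{t,\omega},Q^\bullet)$ verifies $(M_t)$ for $t\ge s$. Lemma 3.8, with deadline $s$, extends this to $t<s$.

Thus $Q^\bullet$ is a u.m. canonical class of solutions, and $Q^\bullet=\mathbb P^\bullet$. Therefore
$$\mathbb P^{s,\eta}[\varphi]\le R_c^{s,\eta}[L_c+\varphi]\le P[\varphi]+2.$$
Apply this to $k\varphi$ and $k(\|\varphi\|_\infty-\varphi)$, and let $k\to\infty$. We get $\mathbb P^{s,\eta}[\varphi]=P[\varphi]$ for every such $\varphi$, hence $P=\mathbb P^{s,\eta}$. ∎

## 6. Weak solutions of path-dependent SDEs

We take the setting of [BR, Section 6], with $E=\mathbb R^m$. The equation is
$$dX_t=\beta_t\,dt+\sigma_t\,dW_t+\int_{\mathbb R^m}w(t,\cdot,y)\,\widetilde N(dt,dy).\tag{6.1}$$
Here $W$ is a Brownian motion, and $\widetilde N$ is a compensated Poisson measure of intensity $dt\,F(dy)$, with $F$ finite. The coefficients $\beta,\sigma,w$ are predictable functionals of the path. Put
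$$\kappa_t=\|\beta_t\|+\|\sigma_t\|^2+\int\big(\|w(t,\cdot,y)\|+\|w(t,\cdot,y)\|^2\big)F(dy).$$
As in [BR, Definition 6.2], a **weak solution from $(s,\eta)$** is the law of a process, on some stochastic basis, which equals $\eta$ on $[0,s]$, verifies $K_{s,t}<\infty$ a.s. for all $t$, and solves (6.1) after time $s$.

**Theorem 6.1.** *Suppose that (6.1) has at least one weak solution from every $(s,\eta)$.*

1. *There is a u.m. non-anticipative family $(\mathbb P^{s,\eta})$ of weak solutions such that, for every $(s,\eta)$ and every finite stopping time $\tau\ge s$,*
$$\mathbb P^{s,\eta}(\,\cdot\,|\mathcal F_\tau)(\omega)=\mathbb P^{\tau(\omega),\omega}\quad\text{for }\mathbb P^{s,\eta}\text{-almost all }\omega.$$
2. *This family is unique if and only if weak uniqueness holds from every $(s,\eta)$.*
3. *In that case, it is a progressive path-dependent canonical class in the sense of [BR], and it verifies Hypothesis 3.5 of [BR].*

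*Proof.* For $\theta\in\mathbb R^m$, let $f$ be $x\mapsto\cos(\theta\cdot x)$ or $x\mapsto\sin(\theta\cdot x)$. Put $A_tf=0$ on $\{\kappa_t=\infty\}$. Elsewhere, writing $w_y=w(t,\cdot,y)$, put
$$A_tf=\beta_t\cdot\nabla f(X_t)+\tfrac12\mathrm{Tr}\big(\sigma_t\sigma_t^\top\nabla^2f(X_t)\big)+\int\big(f(X_t+w_y)-f(X_t)-w_y\cdot\nabla f(X_t)\big)F(dy).$$
Taylor's formula gives $|Af|\le c_f\kappa$, with $c_f$ locally bounded in $\theta$.

A law verifying items 1 and 2 of Definition 3.3 is a weak solution if and only if all the corresponding processes $M^f_{s,\cdot}$ are local martingales. This follows from [J, Theorem 14.80] and [JS, Theorem II.2.42]; compare [BR, Proposition 6.6]. Rational $\theta$ suffice, as one sees by stopping at $\rho_{s,n}$ and using dominated convergence.

The functions with rational $\theta$ form a countable family separating probabilities. So Hypothesis 3.2 holds, and $MP(s,\eta)$ is the set of weak solutions. We conclude by Theorem 3.5 and Proposition 5.6. ∎

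Item 3 contains Theorem 6.7 of [BR]. It also makes the results on additive functionals of [BR, Section 4] available for every well-posed equation. Those results require progressivity, which [BR, Proposition 6.13] provides for bounded coefficients that are continuous in the path. The Borel graph argument behind item 3 is classical for Markovian equations.

We finally show that item 1 cannot hold with Borel measurability.

**Proposition 6.2.** *There is an equation (6.1) with $m=1$, $\sigma=0$, $w=0$ and $0\le\beta\le3$ which has a weak solution from every $(s,\eta)$, but for which no choice of solutions $\eta\mapsto\mathbb P^{0,\eta}$ is Borel.*

*Proof.* By a classical example of Novikov [Ke, 18.17], transported by Borel isomorphisms, there is a Borel set $B\subset\mathbb R\times[2,3]$ with nonempty sections $B_x$ which contains the graph of no Borel function on $\mathbb R$. Define
$$b(x,v)=\begin{cases}v&\text{if }v\in B_x,\\1&\text{if }v=0,\\0&\text{otherwise.}\end{cases}$$
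For $n\ge0$, let $t_n=2^{-n}$ and $v_n(\omega)=(\omega(t_n)-\omega(0))/t_n$. Set
$$\beta_t(\omega)=b(\omega(0),v_{n+1}(\omega))\quad\text{for }t\in]t_{n+1},t_n],$$
and $\beta_t=0$ for $t=0$ and $t>1$. This process is predictable.

For $s>0$, the equation is solved successively on finitely many intervals. For $s=0$ and $\eta(0)=x$, the path $t\mapsto x+v(t\wedge1)$ is a solution for each $v\in B_x$.

Let $\omega$ be any solution path starting from $x$ at time $0$. Then $0\le v_n\le3$ and
$$2v_n=v_{n+1}+b(x,v_{n+1}).$$
The right-hand side cannot vanish, so every $v_n$ is positive. Thus $v_n=v_{n+1}$ if $v_{n+1}\in B_x$, and $v_n=v_{n+1}/2$ otherwise. If $v_0\notin B_x$, induction shows that no $v_n$ belongs to $B_x$ and that $v_n=2^nv_0$. This contradicts $v_n\le3$. Hence $\omega(1)-x=v_0\in B_x$.

A Borel choice of solutions would therefore give a Borel map $x\mapsto\nu_x$, the law of $X_1-x$, with $\nu_x(B_x)=1$ for all $x$. By the theorem of Blackwell and Ryll-Nardzewski [Ke, 18.7], a Borel set whose sections have positive mass under a Borel transition probability contains the graph of a Borel function. This contradicts the choice of $B$. ∎

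## Appendix A. Proofs of the auxiliary lemmas

*Proof of Lemma 2.1.* Write $\Gamma$ as the image of a continuous map $(\pi,\pi'):\mathbb N^{\mathbb N}\to S\times S'$. For a finite sequence $u$, let $N_u$ be the set of its infinite extensions. The set
$$T^0(x)=\{u:x\in\overline{\pi(N_u)}\}$$
is a tree. By continuity, its infinite branches are exactly the points of $\pi^{-1}(x)$.

Let $T^{\delta+1}(x)$ consist of the elements of $T^\delta(x)$ having a proper extension in $T^\delta(x)$. Take intersections at limit ordinals. The sets $\{x:u\in T^\delta(x)\}$ are Borel and decrease with $\delta$. The sets
$$H_\delta=\{x:T^\delta(x)=T^{\delta+1}(x)\}$$
are Borel and increase with $\delta$.

Under a given probability, the mass of $\{x:u\in T^\delta(x)\}$ is a nonincreasing function of $\delta<\omega_1$, so it is eventually constant. There are countably many $u$, and item 3 follows. In particular, the $H_\delta$ cover $S$.

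On $H_\delta$, the tree $T^\delta(x)$ consists exactly of the initial segments of infinite branches. Let $z_u(x)$ be the leftmost branch extending $u$ if there is one, and the leftmost branch otherwise. Each $z_u$ is Borel on $H_\delta$, and the points $z_u(x)$ are dense in $\pi^{-1}(x)$. The countably many maps $\pi'\circ z_u$ have the required properties. ∎

*Proof of Lemma 3.6.* Let $P\in MP(s,\eta)$, $Y=Y^{f,p,n}$ and $p'=s\vee p$. For $t\ge s$ we have, a.s.,
$$Y_t-Y_s=M^f_{s,t\wedge(\rho_{p,n}\vee p')}-M^f_{s,t\wedge p'}.$$
So $Y$ is a bounded local martingale on $[s,\infty[$, and (3.1) holds.

Conversely, assume (3.1). The monotone class theorem and approximation of times from the right show that each $Y\in\chi$ is a $(P,\mathbb F)$-martingale on $[s,\infty[$. Let $\rho=\rho_{s,n}$, and let $p>s$ be rational. Since $\rho_{p,n}\ge\rho$,
$$Y^{f,p,n}_{t\wedge\rho}=M^f_{s,t\wedge\rho}-M^f_{s,t\wedge\rho\wedge p},\qquad t\ge s.$$
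The last term tends boundedly to $0$ as $p\downarrow s$. Hence $M^f_{s,\cdot\wedge\rho_{s,n}}$ is a martingale. By item 2 of Definition 3.3, $\rho_{s,n}\to\infty$ a.s.

Finally, items 1 and 2 of Definition 3.3 and the identities (3.1) are countably many Borel conditions on $(s,\eta,P)$. ∎

*Proof of Lemma 3.7.* 1. The variable $(\tau,X^\tau)$ is $\mathcal F_\tau$-measurable. For almost all $\omega$, it is therefore $Q_\omega$-a.s. equal to its value at $\omega$. The finiteness of the $K_{s,t}$ also passes to almost every $Q_\omega$.

If $B\in\mathcal A_u$ and $B'\in\mathcal F_\tau$, then $B\cap B'\cap\{\tau<u\}\in\mathcal F_u$. Hence $Q_\omega[(Y_v-Y_u)1_B]=0$ a.s. on $\{\tau<u\}$. There are countably many such identities, so Lemma 3.6 applies to almost every $Q_\omega$.

2. Items 1 and 2 of Definition 3.3 are clear. The quantity $Q_\omega[(Y_v-Y_u)1_B]$ vanishes when $\tau(\omega)\le u$. Otherwise it equals $(Y_{v\wedge\tau}-Y_u)(\omega)1_B(\omega)$. Its integral under $P$ is zero by optional stopping, since $B\cap\{\tau>u\}\in\mathcal F_u$. This gives (3.1).

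3. The conditioning event belongs to $\mathcal F_u$ for all $u>s$, so (3.1) is preserved. ∎
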